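\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\AAA}{\mathcal A}
\newcommand{\Rips}{\mathrm{Rips}}
\newcommand{\err}{\operatorname{err}}
\numberwithin{equation}{section}

\title[Rips complexes of nilpotent groups]{Rips complexes of nilpotent groups and a converse to Virk's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Rips complexes of hyperbolic groups (Rips) and of integer lattices (Virk) are contractible at large scales. We show that this does not extend to nilpotent groups. With the standard generators, the Rips complexes of the integer Heisenberg group are contractible at all scales $r\geq 2$, but those of a direct power of this group have non-trivial homology at arbitrarily large scales. It follows that contractibility at large scales is not preserved by direct products, and that it depends on the generating set. We then prove a converse to Virk's theorem for finitely generated groups $G$ that are linear, virtually solvable, or acylindrically hyperbolic: all word metrics on all groups $G^k\times\ZZ^m$ have contractible Rips complexes at large scales if and only if $G$ is virtually abelian. If $G$ is virtually nilpotent and not virtually abelian, one of these metrics has no contractible Rips complex at any scale.
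\end{abstract}

\maketitle

%---------------------------------------------------------------------------
\section{Introduction}

The \textbf{Rips complex} $\Rips(X,r)$ of a metric space $X$ at scale $r\geq0$ has as its simplices the finite non-empty subsets of $X$ of diameter at most $r$. Following \cite{LS}, a group with a finite generating set is of \textbf{type} $\mathsf R$ if its Rips complexes in the word metric are contractible for all sufficiently large $r$.

Rips proved that hyperbolic groups are of type $\mathsf R$ for every finite generating set \cite[Proposition III.$\Gamma$.3.23]{BH}. Zaremsky \cite{Zar1} asked about $\ZZ^n$ with the standard generators, and Virk \cite{Virk} gave a positive answer. Shorter proofs, better bounds and extensions appear in \cite{Zar2, GSS, WZ}. Positive results are also available, for particular generating sets, for groups with a Helly Cayley graph \cite{Helly}, two-dimensional right-angled Artin groups \cite{LS, HZ}, and affine Coxeter groups \cite{DZ}.

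These results leave open how far the theorems of Rips and Virk extend. The first class to consider after the abelian groups is that of nilpotent groups, where the convexity of balls used in \cite{Virk, Zar2} is lost. Two structural questions were raised by Li and S\'anchez Salda\~na \cite{LS}: whether type $\mathsf R$ depends on the generating set, and when it is compatible with direct products. We show that type $\mathsf R$ fails for some nilpotent groups, depends on the generating set, and can be lost in a direct product. A dependence on generators for a different property, the strong shortcut property of $F_2\times F_2$, was found by Hoda and Riley \cite{HR}.

\textbf{Main results.} Let $\HH$ be the group of upper unitriangular $3\times3$ integer matrices, generated by the three elementary matrices. Its powers are generated by the generators of their factors.
\begin{itemize}
\item Theorem \ref{Thm:Heis}: $\Rips(\HH,r)$ is contractible if and only if $r\geq2$.
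\item Theorem \ref{Thm:Power}: There is an integer $k$ such that $H_{2k-1}(\Rips(\HH^k,r))\neq0$ for each $r\geq16k$ divisible by $4k$.
\item Theorem \ref{Thm:Nil}: If $G$ is finitely generated, virtually nilpotent, and not virtually abelian, then some $G^k\times\ZZ^m$ has a finite generating set for which no Rips complex is contractible.
\item Theorem \ref{Thm:Converse}: Let $G$ be a finitely generated group that is linear over a field, virtually solvable, or acylindrically hyperbolic. Then all groups $G^k\times\ZZ^m$ are of type $\mathsf R$ for all finite generating sets if and only if $G$ is virtually abelian.
\end{itemize}
Thus the virtually abelian groups form the largest class of finitely generated linear groups that contains $\ZZ$, is closed under direct products, and satisfies the conclusion of Rips's theorem.

\textbf{Main tools.} The contractibility for $\HH$ is proved by domination along the center. Our homology classes are cross-polytopes with a facet that is a maximal simplex, a device used for hypercubes in \cite{AV}. The difficulty is to find maximal simplices of bounded cardinality at arbitrarily large scales. In $\ZZ^n$ there are none, since a lattice point near the barycenter can be added. We give two constructions. The first starts from a \emph{hollow square}, a metric square that cannot be filled in, and arranges its corners according to a Hadamard matrix. These matrices are known to give the extremal sets for the Jung constant of the $d_1$ metric \cite{Dol}. The second starts from a word whose letters cannot be mixed without changing its value, and builds a generating set from its alphabet.

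The paper is organized as follows.
\begin{description}
\item[Section \ref{Sect:Prelim}] Preliminaries on flag complexes and on the metric of $\HH$.
\item[Section \ref{Sect:Heis}] The contractibility of the Rips complexes of $\HH$.
\item[Section \ref{Sect:Hollow}] Hollow squares and the powers of $\HH$.
\item[Section \ref{Sect:Converse}] Splittings of words and the converse theorem.
\item[Section \ref{Sect:Conclusion}] A comment on persistence, and remaining questions.
\end{description}

%---------------------------------------------------------------------------
\section{Preliminaries}
\label{Sect:Prelim}

Word metrics are left-invariant. They take integer values, so it suffices to consider integer scales. Products of metric spaces carry the sum of the metrics unless stated otherwise, and $|v|$ is the $\ell^1$ norm of $v\in\RR^n$. We write $K\simeq\bullet$ if $K$ is contractible.

A vertex $a$ of a flag complex is \textbf{dominated} by an adjacent vertex $b$ if every other neighbor of $a$ is adjacent to $b$. Removing a dominated vertex preserves the homotopy type. So does removing an edge with a contractible link, together with all simplices containing it. We also use Quillen's fiber lemma \cite[Theorem 10.5]{Bjor}: a simplicial map is a homotopy equivalence if the preimage of each closed simplex is contractible.

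\begin{lemma}
\label{Lem:Cross}
Let $N\geq2$, and let $a_1,b_1,\ldots,a_N,b_N$ be distinct vertices of a flag complex $K$, among which the non-adjacent pairs are exactly the $\{a_i,b_i\}$. If $\{a_1,\ldots,a_N\}$ is a maximal simplex of $K$, then $H_{N-1}(K)\neq0$.
\end{lemma}

\begin{proof}
The vertices span the boundary of a cross-polytope. The maximal simplex has coefficient $\pm1$ in its fundamental cycle, and coefficient $0$ in every boundary.
\end{proof}

We identify $\HH$ with the set of triples $(x,y,t)$ with $x,y\in\ZZ$ and $t\in xy/2+\ZZ$, inside the group $\RR^3$ with the product
$$
(x,y,t)(x',y',t')=\big(x+x',\,y+y',\,t+t'+(xy'-yx')/2\big).
$$
The generators are $\alpha=(1,0,0)$, $\beta=(0,1,0)$, and the central element $\gamma=(0,0,1)$. We call $t$ the \textbf{height}, and denote the projection to $(x,y)$ by $\pi\colon\HH\to\ZZ^2$. The following facts are well known, compare \cite{Bla}.

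\begin{lemma}
\label{Lem:Area}
\begin{enumerate}
\item A ball in $\HH$ meets each fiber of $\pi$ in an interval, i.e., in a set of consecutive heights.
\item If a word with value $(x,y,t)$ has $|x|+2i$ letters $\alpha^{\pm1}$, $|y|+2j$ letters $\beta^{\pm1}$, and $k$ letters $\gamma^{\pm1}$, then
$$
|t|\leq(|x|+i)(|y|+j)-|xy|/2+k.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Any word can be turned into $\alpha^x\beta^y$ by swapping adjacent letters, cancelling inverse letters, and deleting letters $\gamma^{\pm1}$. No step increases the length or changes the height by more than $1$.

(2) We may assume $k=0$ and, after reflections, $x,y\geq0$. Then $t+xy/2$ is the integral of the first coordinate against the second along the projected path. The first coordinate stays in an interval $[-i_1,x+i_2]$ with $i_1,i_2\geq0$ and $i_1+i_2\leq i$. Hence the integral is at most $(x+i_2)(y+j)+i_1j\leq(x+i)(y+j)$. Reversing the order of the letters replaces $t$ by $-t$.
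\end{proof}

%---------------------------------------------------------------------------
\section{Contractibility for the Heisenberg group}
\label{Sect:Heis}

Fix an integer $r\geq2$. We will compare $\Rips(\HH,r)$ with $\Rips(\ZZ^2,r)$. For $v,v'\in\ZZ^2$ with $|v-v'|\leq r$, let $F(v,v')$ be the largest value of $t'-t$ for which $d((v,t),(v',t'))\leq r$. By Lemma \ref{Lem:Area}(1), two points $(v,t),(v',t')\in\HH$ are at distance at most $r$ if and only if
$$
-F(v',v)\leq t'-t\leq F(v,v'),
$$
and the three terms differ by integers. We have $F(v,v)\geq1$. If $v'-v=(x,y)$, then the words $\alpha^x\beta^y$ and $\beta^y\alpha^x$ show that
\begin{equation}
\label{Eq:Width}
F(v,v')+F(v',v)\geq|xy|.
\end{equation}
We call $\{v,v'\}$ a \textbf{long pair} if $v'-v$ is $(\pm r,0)$ or $(0,\pm r)$. In that case each point over $v$ has exactly one neighbor over $v'$.

\begin{definition}
Let $R\subset\ZZ^2$ have diameter at most $r$. A \textbf{section} over $R$ is a function $h\colon R\to\RR$ with $h(v')-h(v)\leq F(v,v')$ for all $v,v'\in R$. The ordered pair $(v,v')$ is \textbf{tight} if equality holds. The \textbf{base point} $b_v$ is the point of $\pi^{-1}(v)$ with height in $(h(v)-1,h(v)]$.
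\end{definition}

The base points form a simplex, because their heights satisfy $t'-t<F(v,v')+1$.

\begin{lemma}
\label{Lem:Columns}
Let $h$ be a section over $R$. Let $Y\subset\pi^{-1}(R)$ be a finite set that meets the fiber over each $v\in R$ in an interval containing $b_v$, and only in $b_v$ if $v$ belongs to a tight pair. Then $\Rips(Y,r)$ reduces to the simplex of base points by successive removals of vertices, each dominated by a vertex in its own fiber.
\end{lemma}

\begin{proof}
Choose $(v,t)\in Y$ maximizing $t-h(v)$, and assume this number is positive. Then $v$ is in no tight pair, so every $(v',t')\in Y$ satisfies
$$
t'-t\leq h(v')-h(v)<F(v,v').
$$
Thus $t'-(t-1)\leq F(v,v')$, and $(v,t)$ is dominated by $(v,t-1)\in Y$. Repeating this removes all points above the base points. Those below are removed in the same way, starting with the smallest value of $t-h(v)$.
\end{proof}

Each subset of $\ZZ^2$ of diameter at most $r$ lies in a \textbf{diamond}: the set of lattice points whose coordinates $x+y$ and $x-y$ lie in two given integer intervals of length $r$. A diamond consists of the lattice points within $r/2$ of its center. A long pair lies in exactly one diamond, which contains all common neighbors of the pair. This diamond contains one other long pair, perpendicular to the first, if $r$ is even, and none if $r$ is odd.

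\begin{lemma}
\label{Lem:Section}
Each diamond $R$ has a section with the following properties.
\begin{enumerate}
\item Each directed cycle of tight pairs visits both points of a long pair.
\item If $R$ contains a long pair, then each tight pair disjoint from it is long.
\end{enumerate}
\end{lemma}

\begin{proof}
Using left translations and the automorphism exchanging $\alpha$ and $\beta$, we may assume that the center is $(0,0)$, $(\frac12,0)$, or $(\frac12,\frac12)$. The set $Q$ of lattice points closest to the center has diameter $\kappa=0$, $1$, or $2$ respectively. Write $r=2m+\kappa$. Each $v\in R$ is within $m$ of its closest point $q\in Q$.

We choose lifts $\tilde q\in\RR^3$ of the points of $Q$. For $\kappa\leq1$ we take height $0$. For $\kappa=2$ we require $\tilde q^{-1}\tilde q'=(q'-q,-\frac14)$ for each of the four counterclockwise sides $(q,q')$ of $Q$. This is consistent because $\alpha\beta\alpha^{-1}\beta^{-1}=\gamma$, and it gives $\tilde q^{-1}\tilde q'=(q'-q,0)$ for the diagonals. Define $h$ by $\tilde v=(v,h(v))=\tilde q\cdot(v-q,0)$. Then
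$$
\tilde v^{-1}\tilde v'=(a,0)(b,\theta)(a',0),\qquad |a|,|a'|\leq m,\quad |b|\leq\kappa,\quad|\theta|\leq\tfrac14,
$$
where $\theta=0$ unless $\kappa=2$ and $|b|=1$. The element $(a,|a_1a_2|/2)\in\HH$ has length $|a|$, and similarly for $b$ and $a'$. Spending the remaining length on the letter $\gamma$, we obtain
\begin{multline*}
F(v,v')-\big(h(v')-h(v)\big)\\
\geq\tfrac12\big(|a_1a_2|+|b_1b_2|+|a'_1a'_2|\big)+\big(r-|a|-|b|-|a'|\big)-\theta.
\end{multline*}
The right side is non-negative, so $h$ is a section. It vanishes only if $|b|=\kappa\leq1$ and $a,a'$ are vectors of length $m$ parallel to the axes. In particular there are no tight pairs for $\kappa=2$.

If $\kappa=0$, a tight pair consists of two of the four points $(\pm m,0)$, $(0,\pm m)$, which gives (2). Any three of these points contain a long pair, and a pair that is tight in both directions is long by \eqref{Eq:Width}. This gives (1).

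If $\kappa=1$, a tight pair has one point among $(-m,0),(0,\pm m)$ and the other among $(m+1,0),(1,\pm m)$. Suppose the points are $(0,\pm m)$ and $(1,\pm m)$. For equal signs, $\tilde v^{-1}\tilde v'$ or its inverse is $\alpha\gamma^{\pm m}$, which is shorter than $r$. For opposite signs it is $\beta^{m}\alpha\beta^{m}$ or $\beta^{-m}\alpha\beta^{-m}$, whose height can be changed in both directions by moving $\alpha$. Such pairs are therefore not tight, which gives (2). Each of the points $(0,\pm m),(1,\pm m)$ now has only one possible partner, and by \eqref{Eq:Width} it lies on no directed cycle. This gives (1).
\end{proof}

\begin{theorem}
\label{Thm:Heis}
$\Rips(\HH,r)\simeq\bullet$ if and only if $r\geq2$.
\end{theorem}

\begin{proof}
The Cayley graph has cycles and no triangles, so $r\geq2$ is necessary. Let $r\geq2$, and call an edge of $\Rips(\HH,r)$ long if it projects to a long pair. We remove first all long edges parallel to the $x$-axis, and then those parallel to the $y$-axis. No simplex contains two parallel long edges, so the removals within each stage are independent.

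We claim that the link of each removed edge $e$ is contractible. Let $R$ be the diamond of $\pi(e)$. Take the section of Lemma \ref{Lem:Section}, shifted by an integer so that one endpoint of $e$ is a base point. The other endpoint is then a base point too. The vertex set $Y$ of the link lies over $R\setminus\pi(e)$, and meets each fiber in an interval containing the base point. A tight pair in $R\setminus\pi(e)$ can occur only if $r=2m$, and it is then the second long pair. To examine it we normalize $e=\{\alpha^{-m},\alpha^m\}$. The neighbors of $\alpha^{m}$ and $\alpha^{-m}$ over $(0,m)$ have heights in $[0,m^2]$ and $[-m^2,0]$ respectively. So $Y$ has a single point over $(0,m)$, and likewise over $(0,-m)$. Lemma \ref{Lem:Columns} now reduces the link to a simplex. In the second stage the edge joining these two single points is missing. This does not affect the dominations, and what remains is a cone with apex over the center of $R$. The claim follows.

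Thus $\Rips(\HH,r)$ is homotopy equivalent to its subcomplex $K$ of simplices without long edges. Similarly, $\Rips(\ZZ^2,r)$ is homotopy equivalent to its subcomplex $L$ of simplices without long pairs, since there the links are already simplices or cones. By \cite[Theorem 3.2]{Virk}, $\Rips(\ZZ^2,r)\simeq\bullet$ for $r\geq2$, so $L\simeq\bullet$.

The preimage of a simplex $\tau$ under $\pi\colon K\to L$ is $\Rips(\pi^{-1}(\tau),r)$. By Lemma \ref{Lem:Section}, $\tau$ has a section with no directed cycle of tight pairs. Order $\tau$ compatibly with the tight pairs, and perturb the section by a small function decreasing in this order. The new section has no tight pairs. By Lemma \ref{Lem:Columns}, the preimage is an increasing union of contractible subcomplexes, and is thus contractible. The fiber lemma gives $K\simeq L$.
\end{proof}

%---------------------------------------------------------------------------
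\section{Hollow squares}
\label{Sect:Hollow}

A \textbf{square} of side $\ell>0$ in a metric space $X$ consists of four points $z_\varepsilon$, $\varepsilon\in\{+,-\}^2$, such that $d(z_\varepsilon,z_{\varepsilon'})$ is $\ell$ times the number of places where $\varepsilon$ and $\varepsilon'$ differ. For $p\in X$ let $D_\varepsilon=d(p,z_\varepsilon)$, and define
\begin{gather*}
A=\frac{D_{--}-D_{++}}{2\ell},\qquad B=\frac{D_{-+}-D_{+-}}{2\ell},\\
e=\frac14\sum_\varepsilon D_\varepsilon-\ell,\qquad \lambda=1-|A|-|B|.
\end{gather*}
By the triangle inequality, $|A\pm B|\leq1$, so $\lambda\in[0,1]$. The distances to two opposite corners add up to at least $2\ell$. Hence there is a number $g$ with $|g|\leq e$ and
\begin{equation}
\label{Eq:Fourier}
D_\varepsilon=\ell-\frac\ell2\big(\varepsilon_1(A+B)+\varepsilon_2(A-B)\big)+e+\varepsilon_1\varepsilon_2\,g.
\end{equation}
We think of $(A+B,A-B)\in[-1,1]^2$ as the position of $p$ in the square. Then $\lambda$ is its distance from the boundary, and $e$ measures the failure of $p$ to lie between opposite corners. For a coordinate square in $(\RR^2,d_1)$, every position is attained with $e=0$.

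\begin{definition}
\label{Def:Hollow}
A square is $C$-\textbf{hollow} if every $p\in X$ satisfies
\begin{enumerate}
\item $\lambda^2\leq Ce/\ell$, and
\item $\lambda\leq Ce/\ell$ whenever $|A|\geq3/4$.
\end{enumerate}
\end{definition}

\subsection{Homology from hollow squares}

\begin{lemma}
\label{Lem:Hadamard}
Let $N$ be a sufficiently large power of $4$. There is an $N\times N$ Hadamard matrix with a column of $+1$'s, and a partition of its columns into pairs, with the following property. For any two distinct rows, there are at least $N/48$ pairs in which one row reads $(+,+)$ and the other reads $(-,-)$.
\end{lemma}

\begin{proof}
Start with the matrix $\big((-1)^{\varphi(i)}\big)$, where $i$ ranges over an $\mathbb F_2$-vector space with $N$ elements and $\varphi$ over its dual. An $\mathbb F_4$-structure on the dual partitions its non-zero elements into triples $\{\varphi,\psi,\varphi+\psi\}$. Independently in each triple, pair two columns chosen at random and multiply one of them by a random sign. Pair the remaining columns arbitrarily.

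Two distinct rows differ in $N/2$ columns, and in $0$ or $2$ columns of each triple. So they differ in $N/4$ triples, each of which yields a pair of the required kind with probability $1/6$. By Hoeffding's inequality, the probability of fewer than $N/48$ such pairs is at most $\exp(-N/288)$. This is below $N^{-2}$ for large $N$.
\end{proof}

\begin{theorem}
\label{Thm:Hollow}
For each $C$ there is an integer $k$ such that $H_{2k-1}(\Rips(X^k,k\ell))\neq0$ whenever $X$ contains a $C$-hollow square of side $\ell$.
\end{theorem}

\begin{proof}
Take the matrix of Lemma \ref{Lem:Hadamard} for a large $N=2k$. Denote its rows by $M_1,\ldots,M_N$, and let $D=N/48$ and $r=k\ell$. Reading a sign vector pair by pair determines a point of $X^k$ whose coordinates are corners of the square. The points determined by $\sigma$ and $\sigma'$ are at distance $\frac\ell2(N-\langle\sigma,\sigma'\rangle)$. Let $a_i$ and $b_i$ be determined by $M_i$ and $-M_i$. Then $d(a_i,b_i)=2r$, and all other distances among these points equal $r$. By Lemma \ref{Lem:Cross} it suffices to show that a point $p\in X^k$ within $r$ of all the $a_i$ is one of them.

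Let $A_c,B_c,e_c,\lambda_c,g_c$ be the quantities of the coordinate $p_c$, and let $E=\sum_ce_c$. Let $w\in[-1,1]^N$ have the entries $A_c+B_c$ and $A_c-B_c$ in the pair $c$. Write $w=\sum_i\mu_iM_i$, so that $\langle w,M_i\rangle=N\mu_i$. Let $\chi_{ic}$ be the product of the two entries of $M_i$ in the pair $c$. By \eqref{Eq:Fourier}, the condition $d(p,a_i)\leq r$ reads
\begin{equation}
\label{Eq:Rows}
E+\sum_c\chi_{ic}\,g_c\leq\ell N\mu_i/2.
\end{equation}
The left side is non-negative, so $\mu_i\geq0$. The constant column gives $s=\sum_i\mu_i\leq1$. Let $\mu_u$ be the largest coefficient and let $t=1-\mu_u$. The columns are orthogonal, so $\sum_i\chi_{ic}=0$. Summing \eqref{Eq:Rows} over $i\neq u$ gives $(N-2)E\leq\ell Nt/2$, and hence
\begin{equation}
\label{Eq:Budget}
E\leq\ell t.
\end{equation}

Let $\mu_c(\varepsilon)$ be the sum of the $\mu_i$ over the rows that read $\varepsilon$ in the pair $c$. Then $A_c=\mu_c(++)-\mu_c(--)$ and $B_c=\mu_c(+-)-\mu_c(-+)$, so
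\begin{equation}
\label{Eq:Depth}
\lambda_c\geq1-s+2\min\{\mu_c(++),\mu_c(--)\}.
\end{equation}
We rule out $t>0$ in two cases.
\begin{itemize}
\item Suppose $0<t\leq1/8$. The pairs in which $M_u$ reads $(+,+)$ or $(-,-)$ have $|A_c|\geq1-2t\geq3/4$. By \eqref{Eq:Depth} and Lemma \ref{Lem:Hadamard}, the sum of $\lambda_c$ over these pairs is at least $D(1-s)+2D(s-\mu_u)\geq Dt$. Definition \ref{Def:Hollow}(2) gives $E\geq\ell Dt/C$.
\item Suppose $t>1/8$. We bound the minimum in \eqref{Eq:Depth} from below by the product, and obtain
$$
\sum_c\lambda_c\geq D\Big(1-s+s^2-\sum_i\mu_i^2\Big)\geq D\Big(1-\frac{15}8s+s^2\Big)\geq\frac D9.
$$
Definition \ref{Def:Hollow}(1) and the Cauchy--Schwarz inequality give $E\geq\ell D^2/(81Ck)$.
\end{itemize}
Both bounds contradict \eqref{Eq:Budget} when $N$ is large in terms of $C$. Thus $t=0$, $E=0$, and $w=M_u$. By \eqref{Eq:Fourier}, $p=a_u$.
\end{proof}

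\subsection{Hollow squares in the Heisenberg group}

\begin{proposition}
\label{Prop:HeisHollow}
There is a constant $C$ such that for each even $n\geq8$, the points
\begin{gather*}
z_{++}=(0,0,-n^2/2),\qquad z_{--}=(0,0,n^2/2),\\
z_{+-}=(n,n,0),\qquad z_{-+}=(-n,-n,0)
\end{gather*}
form a $C$-hollow square of side $\ell=2n$ in $\HH$.
\end{proposition}

\begin{proof}
The isometries $(x,y,t)\mapsto(-x,-y,t)$ and $(x,y,t)\mapsto(y,x,-t)$ each exchange two opposite corners and fix the other two. Since $z_{+-}=z_{++}\alpha^n\beta^n$ and $\pi$ is $1$-Lipschitz, all sides have length $2n$ and $d(z_{+-},z_{-+})=4n$. By Lemma \ref{Lem:Area}(2), a word of length below $4n$ for $\gamma^{n^2}$ would give $n^2\leq ij+k<(n-k/4)^2+k\leq n^2$. So the four points form a square.

Let $p=(x,y,t)\in\HH$. By symmetry we may assume $x\geq|y|$, and we write $w=|y|$. All implied constants below are absolute. As $\lambda\leq1$, we may assume that $e/n$ is below a small absolute constant. Let $\rho=\sqrt{ne}$.

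\textbf{Step 1: the corners $z_{+-}$ and $z_{-+}$.} We have $D_{+-}\geq|n-x|+|n-y|$ and $D_{-+}\geq|n+x|+|n+y|$, while $D_{+-}+D_{-+}\leq4n+4e$. Hence $x\leq n+2e$, both lower bounds are sharp up to $4e$, and $\ell B=x+y+O(e)$. So Lemma \ref{Lem:Area}(2) applies with $i,j,k=O(e)$ to geodesic words for
\begin{align*}
p^{-1}z_{+-}&=\big(n-x,\;n-y,\;-t-n(x-y)/2\big),\\
p^{-1}z_{-+}&=\big(-n-x,\;-n-y,\;-t+n(x-y)/2\big).
\end{align*}
This gives
\begin{align}
t&\leq n^2/2-nx+xy/2+O(ne),\label{Eq:Z1}\\
-t&\leq n^2/2+ny+xy/2+O(ne).\label{Eq:Z2}
\end{align}

\textbf{Step 2: the corners $z_{++}$ and $z_{--}$.} From now on, let $i,j,k$ and $i',j',k'$ be the parameters of geodesic words from $z_{++}$ and $z_{--}$ to $p$. Then
\begin{align}
n^2/2+t&\leq(x+i)(w+j)-xw/2+k,\label{Eq:X}\\
n^2/2-t&\leq(x+i')(w+j')-xw/2+k'.\label{Eq:Y}
\end{align}
Let $I=i+i'$, $J=j+j'$, $K=k+k'$, $P=x+I$, and $Q=w+J$. The sum of \eqref{Eq:X} and \eqref{Eq:Y} is $n^2\leq PQ-ij'-i'j+K$. The number $2P+2Q+K=D_{++}+D_{--}$ lies in $[4n,4n+4e]$, so
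$$
(P+Q)^2/4\leq(n+e)(n+e-K/4)\leq n^2+3ne-nK/4.
$$
Together these give
$$
ij'+i'j+(P-Q)^2/4+(n/4-1)K\leq3ne.
$$
Therefore $K=O(e)$, and both $P$ and $Q$ equal $n+O(\rho)$. In particular $\min\{I,J\}\geq n-x-O(\rho)$.

Let $m=\min\{i+j,i'+j'\}$. We claim that
\begin{equation}
\label{Eq:m}
m\cdot\min\{I,J\}\leq4(ij'+i'j)\leq12ne.
\end{equation}
For the first inequality we may assume $i'\geq i$. If $j'\geq j$, the left side is at most $iJ+jI\leq2(ij'+i'j)$. Otherwise it is at most $IJ\leq4i'j$.

\textbf{Step 3: $\ell\lambda=O(m+e)$.} We have
$$
\ell\lambda=\min\{D_{++},D_{--}\}-\ell|B|+O(e)=w-y+2m+O(e).
$$
So it remains to bound $w$ when $y<0$. If $m=i+j$, adding \eqref{Eq:Z2} and \eqref{Eq:X} gives $nw=O(n(m+e))$. If $m=i'+j'$, adding \eqref{Eq:Z1} and \eqref{Eq:Y} gives $nx=O(n(m+e))$, and $w\leq x$.

\textbf{Step 4: the bounds on $m$.} If $|A|\geq3/4$, then $x\leq\min\{D_{++},D_{--}\}\leq n/2+2e$. Thus $\min\{I,J\}\geq n/4$, and $m=O(e)$ by \eqref{Eq:m}. This proves condition (2) of Definition \ref{Def:Hollow}.

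For condition (1) we need $m=O(\rho)$. This follows from \eqref{Eq:m} if $\min\{I,J\}>\rho$. Otherwise $x\geq n-O(\rho)\geq n/2$ and $I=O(\rho)$. Adding \eqref{Eq:Z1} and \eqref{Eq:Y} then gives
$$
nx\leq(x+i')(Q-j)+O(ne)\leq x(n-j)+O(n\rho).
$$
Hence $j=O(\rho)$, and $m\leq i+j=O(\rho)$.
\end{proof}

Theorem \ref{Thm:Hollow} and Proposition \ref{Prop:HeisHollow} give the main result of this section.

\begin{theorem}
\label{Thm:Power}
There is an integer $k$ such that $H_{2k-1}(\Rips(\HH^k,r))\neq0$ for each $r\geq16k$ divisible by $4k$.
\end{theorem}

\begin{corollary}
\label{Cor:Questions}
\begin{enumerate}
\item A direct product of two groups of type $\mathsf R$, with the union of their generating sets, need not be of type $\mathsf R$.
\item Type $\mathsf R$ depends on the generating set, even for torsion-free nilpotent groups of class $2$.
\item For all large $n$, the group of upper unitriangular $n\times n$ integer matrices, generated by the elementary matrices, is not of type $\mathsf R$.
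\end{enumerate}
\end{corollary}

\begin{proof}
(1) Take the least $j$ for which $\HH^j=\HH^{j-1}\times\HH$ is not of type $\mathsf R$. By Theorem \ref{Thm:Heis}, $j\geq2$.

(2) The generating set $\{1,\alpha^{\pm1},\beta^{\pm1},\gamma^{\pm1}\}^k$ induces the maximum metric on $\HH^k$. The Rips complex of this metric is homotopy equivalent to $\Rips(\HH,r)^k$ by \cite[Proposition 10.2]{AA}, so it is contractible for all $r\geq2$.

(3) For $n\geq3k$, the projection to $k$ diagonal $3\times3$ blocks is a $1$-Lipschitz retraction onto $\HH^k$. It induces a retraction of Rips complexes at each scale.
\end{proof}

%---------------------------------------------------------------------------
\section{A converse to Virk's theorem}
\label{Sect:Converse}

Throughout this section $G$ is a finitely generated group. In Subsection \ref{Sub:Split} we obtain homology from words that cannot be split into two balanced parts. In Subsections \ref{Sub:Nil} and \ref{Sub:Exp} we find such words.

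\subsection{Splittings of words}
\label{Sub:Split}

An \textbf{alphabet} is a finite set $\AAA$ in which each letter $a$ has a value $\bar a\in G$ and a weight $f(a)\in\ZZ$. Along with it we fix a finite symmetric generating set $S$ of $G$ containing $1$ and all the values. In a word $w$ over $\AAA\sqcup S$, the letters from $S$ are called \textbf{errors} and have weight $0$. We write $|w|$, $\bar w$, $f(w)$, and $\err(w)$ for the length, the value, the total weight, and the number of errors. The vector $\#w\in\ZZ^\AAA$ counts the letters from $\AAA$.

\begin{definition}
\label{Def:Split}
Let $w$ be a word over $\AAA$ of weight $0$. A $\delta$-\textbf{splitting} of $w$ is a pair of non-empty words $p,q$ over $\AAA\sqcup S$ with $\bar p\,\bar q=\bar w$ and
$$
\err(pq)+|\#(pq)-\#w|+|f(p)|+|f(q)|\leq\delta\min\{|p|,|q|\}.
$$
\end{definition}

\begin{proposition}
\label{Prop:Tokens}
Given $\AAA$, $S$, and $\delta>0$, there are integers $k,m$ and $N\geq2$, and a finite generating set of $\Gamma=G^k\times\ZZ^m$, with the following property. If some word over $\AAA$ of length $r\geq1$ and weight $0$ has no $\delta$-splitting, then $H_{N-1}(\Rips(\Gamma,r))\neq0$.
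\end{proposition}

\begin{proof}
\textbf{The generators.} Let $N$ be large, and call the elements of $I=\{\pm1,\ldots,\pm N\}$ sites. A cut is a subset $J\subset I$ such that both $J$ and $I\setminus J$ contain at least two positive sites. Define
$$
\Gamma=\Big\{\mu\in\ZZ^I\ \Big|\ \sum_i\mu_i=0\Big\}\times\prod_{J\text{ a cut}}\big(G\times\ZZ^\AAA\times\ZZ^I\big).
$$
We call $\mu_i$ the mass at the site $i$, and write $e_i$ and $e_a$ for basis vectors. For $j\neq\pm i$, a \emph{move from $i$ to $j$} is an element with first component $e_j-e_i$ whose $J$-component is
\begin{itemize}
\item $\big(\bar a,\,e_a,\,f(a)(e_i+e_j)\big)$ for some $a\in\AAA$, if $i\notin J$ and $j\in J$;
\item the inverse of such an element, if $i\in J$ and $j\notin J$;
\item trivial otherwise.
\end{itemize}
The letters $a$ are chosen independently for different cuts. The inverse of a move from $i$ to $j$ is a move from $j$ to $i$. We generate $\Gamma$ by all moves, together with the elements of $S$ and the signed basis vectors in each single $J$-component.

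\textbf{The cross-polytope.} Let $w$ be a word as in the statement. Translating the first component, we identify $\Gamma$ isometrically with the set where $\sum_i\mu_i=r$. For a site $i$, let $P_i$ have first component $re_i$, and let its $J$-component be $(\bar w,\#w,0)$ if $i\in J$ and trivial otherwise. For $j\neq\pm i$ we can go from $P_i$ to $P_j$ by $r$ moves: we read $w$ forwards in the cuts being entered and backwards in the cuts being left. Here we use $f(w)=0$. On the other hand $d(P_i,P_{-i})>r$, since emptying the site $i$ takes $r$ moves, none of which goes to $-i$. By Lemma \ref{Lem:Cross}, it suffices to show that a point $X$ within $r$ of $P_1,\ldots,P_N$ is one of them.

Let $\mu$ be the first component of $X$. For each positive site $l$ fix a path of length at most $r$ from $P_l$ to $X$, and call a step of it \emph{regular} if it is a move from $l$. At least $r-\mu_l$ steps are regular. So $\mu_l\geq0$, and at most $\mu_l$ steps are irregular. It follows that $\mu_{-l}\leq\mu_l$ and that
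$$
\nu=\sum_i\max\{-\mu_i,0\}\leq\mu_l.
$$
In particular the largest mass is attained at a positive site $u$. Let $t=r-\mu_u$. Call the four positive sites other than $u$ with the smallest masses \emph{light}, and let $\eta$ be the largest of these four masses. The positive sites other than $u$ have total mass at most $t+\nu$, and at least $\nu+(N-4)\eta$. Hence
$$
0\leq\nu\leq\eta\leq t/(N-4).
$$

\textbf{The case $t=0$.} Then $\nu=0$ and $\mu=re_u$. For each positive $l\neq u$, the path from $P_l$ consists of moves from $l$ to $u$. Given a cut $J$, choose such an $l$ on the same side as $u$. The $J$-components of $X$, $P_l$, and $P_u$ then coincide. Thus $X=P_u$.

\textbf{The case $t>0$.} We construct a $\delta$-splitting of $w$, which is a contradiction. Consider the sites other than $u$ that are not light. The positive parts of their masses are at most $\mu_u$ each, and have a sum $t'\geq t-4\eta\geq t/2$. Starting from $\{u\}$, add such sites one at a time until the positive parts of the chosen masses sum to at least $t'/2$. The unchosen ones then also sum to at least $t'/2$. Assigning two light sites to each side, we obtain a cut $J$ for which both $J$ and $I\setminus J$ have total mass at least $t/4-\eta$. Choose light sites $l\notin J$ and $l'\in J$.

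Follow the $J$-component along the path from $P_l$ to $X$. A regular step into $J$ contributes a letter of $\AAA$, and the other regular steps contribute nothing. For an irregular step, we record its $G$-coordinate as an error. This defines a word $p$. The path from $P_{l'}$ to $X$, traversed backwards, defines a word $q$ in the same way. An irregular step changes the mass of $J$ by at most $1$, so
$$
|p|,|q|\geq t/4-2\eta.
$$
The $J$-component goes from the identity to $(\bar w,\#w,0)$. Hence $\bar p\,\bar q=\bar w$, and both $\err(pq)$ and $|\#(pq)-\#w|$ are at most $2\eta$.

Finally, let $z$ be the coordinate $l$ of the $\ZZ^I$-part of the $J$-component of $X$. The path from $P_l$ shows that $z=f(p)+O(\eta)$. Along the path from $P_{l'}$, this coordinate is changed only by irregular steps and by moves from $l'$ to $l$. There are at most $\mu_l+\eta\leq2\eta$ of the latter, so $z=O(\eta)$. Thus $f(p)=O(\eta)$, and $f(q)=f(pq)-f(p)=O(\eta)$. The implied constants depend only on $\AAA$. Since $\eta\leq t/(N-4)$, the pair $p,q$ is a $\delta$-splitting if $N$ is large in terms of $\AAA$ and $\delta$.
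\end{proof}

\subsection{Virtually nilpotent groups}
\label{Sub:Nil}

\begin{theorem}
\label{Thm:Nil}
Let $G$ be virtually nilpotent and not virtually abelian. There are integers $k,m$ and $N\geq2$, and a finite generating set of $G^k\times\ZZ^m$, such that $H_{N-1}(\Rips(G^k\times\ZZ^m,r))\neq0$ for every $r\geq1$.
\end{theorem}

\begin{proof}
Let $G_0$ be a torsion-free nilpotent normal subgroup of finite index. The Lie algebra $\mathfrak g$ of its real Malcev completion is not abelian. Let $V=\mathfrak g/[\mathfrak g,\mathfrak g]$. Dividing $\mathfrak g$ by a hyperplane of $[\mathfrak g,\mathfrak g]$ that contains $[\mathfrak g,[\mathfrak g,\mathfrak g]]$, we get a homomorphism from $G_0$ to the group $V\times\RR$ with the product
$$
(v,t)(v',t')=\big(v+v',\,t+t'+\omega(v,v')/2\big),
$$
where $\omega\neq0$ is an alternating form. The image of $G_0$ in $V$ is a lattice, and conjugation by $G$ induces a finite group $\Phi$ of linear maps of $V$.

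Choose a $\Phi$-invariant inner product and a vector $v_0$ with trivial stabilizer, and let $\xi=\langle v_0,\cdot\rangle$. The vectors $v$ with $\xi(\sigma v)<\xi(v)$ for all $\sigma\in\Phi\setminus\{1\}$ form an open cone containing $v_0$. So there are $g_1,g_2\in G_0$ whose images $v_1,v_2$ lie in this cone and satisfy $\omega(v_1,v_2)\neq0$.

Let $\AAA$ consist of letters $a,a'$ with value $g_1$ and weights $1,2$, a letter $b$ with value $g_2$ and weight $-1$, and a letter $o$ with value $1$ and weight $0$. The words
$$
o,\qquad a^nb^n,\qquad a'a^{n-1}b^{n+1}\qquad(n\geq1)
$$
have weight $0$ and realize all lengths $r\geq1$. By Proposition \ref{Prop:Tokens} it suffices to show that for small $\delta$, none of them has a $\delta$-splitting.

Suppose $p,q$ is a $\delta$-splitting of such a word $w$. Let $\tau=\min\{|p|,|q|\}$ and $\epsilon=\delta\tau$. The length of $pq$ differs from $r$ by at most $\epsilon$, which excludes $r=1$ and gives $\tau\leq r$. Let $T$ be the number of pairs of positions in $pq$ where a letter $b$ precedes a letter $a$ or $a'$. As $|f(p)|,|f(q)|\leq\epsilon$, for small $\delta$ at least a third of the letters of $p$ are $b$, and at least a quarter of the letters of $q$ are $a$ or $a'$. Hence
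\begin{equation}
\label{Eq:Inv}
T\geq|p||q|/12\geq\tau r/30.
\end{equation}

Fix coset representatives for $G_0$, with $1$ representing $G_0$. Let $s_i$ represent the coset of the product of the first $i$ letters of $pq$. Replace the value $h$ of the $i$-th letter by $s_{i-1}hs_i^{-1}$. This expresses $\bar w$ as a product of elements from a fixed finite subset of $G_0$. A letter $a$, $a'$, or $b$ now contributes a vector $\sigma v_1$ or $\sigma v_2$ with $\sigma\in\Phi$. Compare the images of $w$ and $pq$ under $\xi$. Each letter with $\sigma\neq1$ causes a definite loss, so there are only $O(\epsilon)$ such letters.

The second coordinate of a product of elements $(u_i,t_i)$ of $V\times\RR$ is
$$
\sum_it_i+\frac12\sum_{i<j}\omega(u_i,u_j).
$$
In passing from $w$ to $pq$, the second term changes by $-T\omega(v_1,v_2)+O(\epsilon r)$. If $\epsilon\geq1$, the first term changes by $O(r)=O(\epsilon r)$. If $\epsilon<1$, then $pq$ is a rearrangement of $w$, all $s_i$ equal $1$, and the first term does not change. Hence $T=O(\delta\tau r)$, with a constant independent of $\delta$ and $r$. For small $\delta$ this contradicts \eqref{Eq:Inv}.
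\end{proof}

\subsection{Groups of exponential growth}
\label{Sub:Exp}

Here we find the required words by counting. Given finite sets $A$ and $B$ of letters with values in $G$, choose $S$ containing these values. Let $\AAA(A,B)$ consist of the letters of $A$ with weight $1$, the letters of $B$ with weight $-1$, and one \textbf{spare} letter for each value in $S$ and each weight in $\{-1,0,1\}$. The next lemma upgrades splittings to splittings with two long parts.

\begin{lemma}
\label{Lem:Peel}
Let $\delta\leq1/400$, and suppose that all sufficiently long words of weight $0$ over $\AAA(A,B)$ have a $\delta$-splitting. Then for large $n$ and each $w\in A^nB^n$, there are words $p,q$ over $\AAA(A,B)$ such that
\begin{enumerate}
\item $\bar p\,\bar q=\bar w$ and $|\#(pq)-\#w|\leq2\delta n$;
\item $p$ has at most $19n/20$ letters from $A$ and at least $n/20$ letters from $B$.
\end{enumerate}
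\end{lemma}

\begin{proof}
In a $\delta$-splitting, regard the errors as spare letters of weight $0$, and append spare letters of value $1$ to make the weights of both parts zero. This replaces a word by two non-empty words of weight $0$ with the same product. The total letter count changes by at most $\delta$ times the length of the shorter one.

Apply this to $w$, set the shorter part aside, and repeat with the longer part. Stop as soon as the total length $L$ set aside is at least $n/4$. Until then the current word has length between $n$ and $2n$, so the process can continue and ends with $L\leq1.3n$. We obtain $\bar w=\bar w_1\bar w_2\bar w_3$, where $w_1$ and $w_3$ collect the parts set aside on the left and on the right. The three words have weight $0$, the letter count has changed by at most $\delta L\leq2\delta n$, and $|w_2|\geq n/2$.

One of $w_1,w_3$ has length at least $n/8$. So one of the pairs $(w_1,w_2w_3)$ and $(w_1w_2,w_3)$ consists of two words of weight $0$ and length at least $n/8$. Call it $(p,q)$. There are at most $2\delta n$ spare letters, so each of $p,q$ has at least $n/16-2\delta n$ letters from $A$, and at least as many from $B$. This implies (2).
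\end{proof}

A linear map over a local field is \textbf{proximal} if it has a simple eigenvalue whose modulus exceeds that of all others. The corresponding eigenline is its attracting point, and the invariant complement is its repelling hyperplane.

\begin{lemma}
\label{Lem:PingPong}
Let $G$ be linear or virtually solvable, and not virtually nilpotent. There are $g_0,g_1\in G$, a normed finite-dimensional representation of $G$ over a local field, and $c>0$ with the following properties. The element $g_0$ is proximal, with a leading unit eigenvector $x$, and
$$
\|ux\wedge u'x\|\geq c^L
$$
for any two distinct positive words $u,u'$ in $g_0,g_1$ of the same length $L$.
\end{lemma}

\begin{proof}
Some finite index subgroup $G_0$ has a representation $V_0$ over a local field with two proximal elements $g_0,g_1$, whose attracting points $x_0,x_1$ are distinct and avoid both repelling hyperplanes. For linear groups that are not virtually solvable, this is established in the proof of the Tits alternative \cite{Tits}. For virtually solvable groups we use a theorem of Groves \cite{Groves}, see also \cite{Breu} and \cite[Theorem 1.2]{BC}: a finite index subgroup maps to the affine group of a field, with an image that is not virtually nilpotent. Some element of the image then has a multiplier of infinite order. By \cite[Lemma 4.1]{Tits}, the field generated by the coefficients embeds in a local field where this multiplier has modulus different from $1$. We let $g_0$ be that element or its inverse, whichever is contracting. The image has no global fixed point, so $g_0$ has a conjugate $g_1$ with a different fixed point. As $2\times2$ matrices these are as required.

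Passing to powers, we may assume that $G_0$ is normal, and that $g_i(U_0\cup U_1)\subset U_i$ for disjoint compact neighborhoods $U_i$ of $x_i$ in projective space. After their common prefix is deleted, $u$ and $u'$ send $x_0$ into different sets $U_i$. The $g_i$ are bi-Lipschitz, so $ux_0$ and $u'x_0$ are at distance at least $c_0^L$ for some $c_0>0$.

Let $V_1$ be the representation of $G$ induced from $V_0$. It splits as $V_0\oplus V'$ over $G_0$. Let $E\subset V_1$ be the spectral subspace of $g_0$ for the eigenvalues whose modulus is at least the spectral radius of $g_0$ on $V_0$. Then $E=x_0\oplus E'$ with $E'\subset V'$, and $g_0$ is proximal on $\Lambda^{\dim E}V_1$, with a leading eigenvector $x$ spanning $\Lambda^{\dim E}E$. The vectors $ux$ are pure tensors in $V_0\otimes\Lambda^{\dim E'}V'$ with first factor in the line $ux_0$. So they inherit the exponential separation in projective space. Their norms are at worst exponentially small in $L$, and the lemma follows.
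\end{proof}

\begin{proposition}
\label{Prop:Exp}
Let $G$ be as in Lemma \ref{Lem:PingPong}, or acylindrically hyperbolic. Then some $G^k\times\ZZ^m$ has a finite generating set that is not of type $\mathsf R$.
\end{proposition}

\begin{proof}
In the first case, take $g_0,g_1$ from Lemma \ref{Lem:PingPong}. In the second case, $G$ acts on a hyperbolic space with two independent loxodromic elements \cite{Osin}. We let $g_0,g_1$ be powers of them that freely generate a group whose orbit map is a quasi-isometric embedding.

Let $A$ have one letter for each of the $2^{160}$ positive words of length $160$ in $g_0,g_1$. Let $B$ have a single letter $b$ with value $g_0^K$. We will choose first $K$ large and then $\delta$ small. Below, $C$ denotes constants independent of $K,\delta,n$, and $C_K$ denotes constants independent of $\delta,n$.

Suppose that the generating set given by Proposition \ref{Prop:Tokens} for $\AAA(A,B)$ and $\delta$ is of type $\mathsf R$. Then Lemma \ref{Lem:Peel} applies, for large $n$, to each of the $2^{160n}$ words $ub^n$ with $u\in A^n$. The resulting words $p$ have length at most $3n$. Choosing first the kind of each letter and then the letters, we see that there are at most
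$$
4^{3n}\cdot2^{152n}\cdot(3|S|)^{2\delta n}
$$
of them. For small $\delta$ this is less than $2^{160n}$. So there are $u\neq u'$ that share the same $p$. Omitting the bars, we have
$$
g=ug_0^{Kn}=pq,\qquad g'=u'g_0^{Kn}=pq'.
$$
Here $p$ contains $j\geq n/20$ letters $b$, and each of $q,q'$ contains $n-j+O(\delta n)$ of them.

\textbf{The first case.} Let $\lambda$ be the modulus of the leading eigenvalue of $g_0$. By proximality there is $\theta<1$ with $\|g_0^K\|\leq C\lambda^K$ and $\|\Lambda^2g_0^K\|\leq C\theta^K\lambda^{2K}$. Therefore
$$
\lambda^{2Kn}c^{160n}\leq\|gx\wedge g'x\|\leq C\,\|\Lambda^2p\|\,\|q\|\,\|q'\|\leq C^n\,C_K^{\delta n}\,\theta^{Kn/20}\lambda^{2Kn}.
$$
This is false for large $K$ and small $\delta$.

\textbf{The second case.} Write $\|h\|$ for the displacement of a base point by $h$, and $(h\cdot h')$ for the Gromov product of orbit points at the base point. We have $\|g_0^i\|=i\lambda+O(1)$ for some $\lambda>0$. Therefore
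$$
(p\cdot g)\geq\|g\|-\|q\|\geq K\lambda n/20-Cn-C_K\delta n,
$$
and the same bound holds for $(p\cdot g')$. By hyperbolicity it holds for $(g\cdot g')$ up to an additive constant. But the reduced words for $g$ and $g'$ differ within their first $160n$ letters, so $(g\cdot g')\leq Cn$. This is again false for large $K$ and small $\delta$.
\end{proof}

\subsection{The characterization}

\begin{theorem}
\label{Thm:Converse}
Let $G$ be a finitely generated group that is linear over a field, virtually solvable, or acylindrically hyperbolic. The following are equivalent.
\begin{enumerate}
\item $G$ is virtually abelian.
\item For all $k,m$, every finite generating set of $G^k\times\ZZ^m$ is of type $\mathsf R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{Thm:Nil} and Proposition \ref{Prop:Exp} show that (2) implies (1).

The other implication is a direct adaptation of Zaremsky's proof of Virk's theorem. By \cite[Theorem 3.1]{Zar2}, a word metric is of type $\mathsf R$ if for each large $r$ there is $\rho<r$ with the following property: every set $U$ of diameter $r$ lies in a ball of radius $\rho$ whose center is within $r$ of the center of any other such ball.

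Let $\Gamma$ be virtually $\ZZ^n$, with any word metric. By the bounded distance theorem \cite{Bur}, \cite[Theorem 1.1]{CS}, there are a norm on $\RR^n$ and a map $\psi\colon\Gamma\to\RR^n$ that changes distances by at most a constant $C$ and has $C$-dense image. The barycenter of any $n+1$ points of $\psi(U)$ is within $\frac n{n+1}(r+C)$ of each of them. By Helly's theorem, some $y$ in the convex hull of $\psi(U)$ is within this distance of all of $\psi(U)$. Choose $z_0\in\Gamma$ with $\|\psi(z_0)-y\|\leq C$. Then $U$ lies in the ball of radius $\rho=\frac n{n+1}r+3C$ about $z_0$. If it also lies in the ball of radius $\rho$ about $z$, then $\|\psi(z)-y\|\leq\rho+C$ by convexity. Hence $d(z,z_0)\leq\rho+3C<r$ for large $r$.
\end{proof}

%---------------------------------------------------------------------------
\section{Conclusion}
\label{Sect:Conclusion}

We end with a comment and two questions.

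\textbf{The classes of Theorem \ref{Thm:Power} have bounded lifetime.} By \cite{Krat}, the word metric of $\HH$ differs by a bounded amount from a sub-Finsler metric on the real Heisenberg group. Dilations crush the $k$-th power of that group to a point, so its open Rips complexes are contractible by \cite[Proposition 2.2]{Haus}. For some constant $C$, each inclusion $\Rips(\HH^k,r)\to\Rips(\HH^k,r+C)$ factors through such a complex and is therefore null-homotopic. In the terminology of \cite{Virk}, the persistent homology of $\HH^k$ is stable but, unlike that of $\ZZ^n$, not rigid at large scales.

The first question is: \textbf{does every finitely generated nilpotent group have some generating set of type $\mathsf R$?} Our obstructions concern particular generating sets, and for $\HH^k$ they disappear after a change of generators. The exponents $k$ produced by our proofs are large, and we do not know whether $\HH\times\HH$ with the standard generators is of type $\mathsf R$.

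The second question is: \textbf{does Theorem \ref{Thm:Converse} hold for all finitely generated groups?} Proposition \ref{Prop:Tokens} makes no assumption on $G$. A positive answer would follow if every group that is not virtually abelian had, for some alphabet and some $\delta>0$, arbitrarily long words of weight $0$ without a $\delta$-splitting.

%---------------------------------------------------------------------------
\end{document}
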